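# Real-Time Pricing and the Value of Foresight in Demand Response

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demand response is studied in closed loop with supply. Thermostatic loads, storage units and generators on an arbitrary linear network absorb a random imbalance. Real-time pricing is compared with direct control by an operator who knows the entire future.

For quadratic costs, the expected balancing cost under real-time pricing is shown to be at most twice that of the clairvoyant operator. With ramping costs the factor is $4+2\sqrt2$. Both constants are best possible, and both hold for every network, device population, horizon and law of the imbalance. They carry over to the Pareto front of consumer surplus and retail profit.

A bound with the same uniformity is proved for heterogeneous convex costs whose growth lies between two powers greater than one. All the bounds can also be met on every sample path, with no statistical model.

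## I. Introduction

Flexible demand helps a power system by moving energy through time, and each such move is a bet on the future. An ideal demand response program would give the operator control of every device and a perfect forecast. A practical program offers only a price, computed from what is known so far. We ask how far apart the two can be.

Jia and Tong [1] analyzed day-ahead hourly pricing (DAHP) for thermostatic loads with quadratic discomfort, and obtained the trade-off between consumer surplus and retail profit. Their retail price is frozen during the day, and demand has no effect on their wholesale price. They singled out the closed loop as a problem for further study.

Once the loop is closed, the action of each device affects the prices that all others face later. Thermal time constants, line costs and ramping costs then interact, and the loss from not knowing the future might be expected to grow with the size and diversity of the system. We show that it is bounded by an absolute constant, and we find the constant.

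### A. Summary of Main Results

Let $C^{\rm rt}$ be the expected balancing cost when self-interested participants respond to equilibrium real-time prices. Let $C^{\rm pf}$ be the cost under direct control with perfect foresight. For time-invariant quadratic costs, Theorem 2 gives

$$
\sup\frac{C^{\rm rt}}{C^{\rm pf}}=
\begin{cases}
2 & \text{without ramping costs},\\
4+2\sqrt2 & \text{with ramping costs}.
\end{cases}
$$

The supremum is over all networks, devices, horizons and probability laws. Without ramping costs, therefore, no forecasting or control technology can remove more than half of the balancing cost left by real-time pricing. DAHP has no such guarantee.

Theorem 3 transfers the result to a retailer that maximizes the weighted objective of [1]. Theorem 4 gives a uniform bound for non-quadratic costs. Theorem 5 removes the statistical model and gives online algorithms with the same competitive ratios.

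The upper bounds come from one construction. We split the clairvoyant dispatch into the revisions caused by each period's news. The part of a revision that lies in the past cannot be executed, so we reflect it into the future. Every device uses the same reflection, and this preserves all network constraints.

### B. Related work

Li, Shetty, Poolla and Varaiya [2] introduced a price of causality for capacity procurement. They bound it instance by instance and evaluate it in special cases. Zachary et al. [3] identify storage problems in which foresight is unnecessary. Prices supporting multi-period dispatch under uncertainty are studied in [4], [5], and our Theorem 1 is a standard fact of this kind.

The closest work is on competitive control. Goel and Hassibi [6] and Sabag, Lale and Hassibi [7] find the optimal competitive ratio of a given linear-quadratic system. In [7] it is expressed through an eigenvalue built from Riccati and Lyapunov equations. We determine the worst case over a whole class of systems of unbounded dimension.

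In smoothed online optimization, the optimal ratio for changing $\mu$-strongly convex costs is of order $\mu^{-1/2}$ as $\mu\to0$ [8]. The bounds in [9], [10] likewise depend on curvature or conditioning, as do those in [11] for a fixed quadratic cost. To our knowledge, the uniform bounds below are new. For a classical comparison of causal and noncausal estimators, see [12].

Our tools come from analysis. Extension by higher-order reflection appears in Hestenes [13]. Kalyabin [14] constructed the best extension operators for Sobolev spaces on a half-line, and Step 1 in the proof of Lemma 2 is a discrete counterpart of that problem. Step 3 is the interpolation of quadratic norms [15]. Theorem 4 uses inequalities of Burkholder [16] and of Fefferman and Stein [17].

### C. Organization and notations

Section II presents the model and Section III the sharp constants. Section IV treats the retailer's trade-offs. Sections V and VI cover non-quadratic costs and unknown statistics, and Section VII gives two examples.

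We write $(Lv)_t=v_{t-1}$, $D=I-L$ and $S_\theta=(I-\theta L)^{-1}$. Sequences indexed by $1,\dots,N$ are taken to be zero for $t\le0$. Thus $S_0=I$ and $S_1=D^{-1}$.

## II. A Closed-Loop Market Model

### A. Resources and network

There are $N$ periods and $n$ resources. Resource $j$ withdraws power $u_{j,t}\in\mathbb R$ and has a state

$$x_{j,t}=\theta_jx_{j,t-1}+u_{j,t},\qquad \theta_j\in[0,1],$$

so that $x_j=S_{\theta_j}u_j$. Its cost is

$$
J_j(u_j)=\sum_{t=1}^N\big[f_j(x_{j,t})+g_j(u_{j,t})+h_j(u_{j,t}-u_{j,t-1})\big].\tag{1}
$$

The state cost $f_j$, power cost $g_j$ and ramping cost $h_j$ are convex and vanish at zero. Each is either identically zero or positive away from zero. We put $J=\sum_jJ_j$. In the *quadratic case*, each of these functions is a nonnegative multiple of the square.

A *dispatch* is a choice of $u$ satisfying

$$Au_t=e_t,\qquad t=1,\dots,N,\tag{2}$$

where $A$ is any $m\times n$ matrix of full row rank and $e_t$ is the imbalance. On a single bus, $A$ is a row of ones. On a DC network, line flows count as resources and (2) contains Kirchhoff's laws. Costless variables can be eliminated from (2), so we assume that every resource has a nonzero cost. Then $J$ is coercive.

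Public information is a filtration $\mathcal F_1\subset\dots\subset\mathcal F_N$ on a finite probability space, and $e_t$ is $\mathcal F_t$-measurable. The filtration may contain forecasts of any quality. No independence, stationarity or Gaussian assumption is made.

### B. Consumer action: response to real-time prices

The thermostatic load of [1] has indoor temperature

$$\tau_t=(1-\alpha)\tau_{t-1}+\alpha a_t-\beta P_t+\zeta_t$$

and discomfort $\mu(\tau_t-\tau_t^*)^2$. Here $a_t$ is the outdoor temperature, $P_t$ the consumption, $\zeta_t$ the noise and $\tau_t^*$ the set point. With $\tau_0^*=\tau_0$, the consumption that tracks the set point is

$$\ell_t=\big[\alpha a_t+\zeta_t+(1-\alpha)\tau^*_{t-1}-\tau_t^*\big]/\beta .$$

Setting $u_t=P_t-\ell_t$ and $x_t=(\tau^*_t-\tau_t)/\beta$ gives (1) with $\theta=1-\alpha$ and $f(x)=\mu\beta^2x^2$. The load $\ell_t$ becomes part of $e_t$. Unlike [1], we assume that the current disturbance is observed before consumption is chosen. As in the thermostatic model of [1], there are no hard power limits.

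A real-time price is an adapted process $\pi_t\in\mathbb R^m$. Facing it, resource $j$ chooses an adapted $u_j$ to minimize

$$\mathbb E\Big[J_j(u_j)+\sum_t\pi_t^{\mathsf T}A_ju_{j,t}\Big],$$

where $A_j$ is column $j$ of $A$. An *equilibrium* is a price together with optimal responses that satisfy (2).

**Theorem 1.** *An equilibrium exists, and every equilibrium has expected cost*

$$C^{\rm rt}=\min\{\mathbb EJ(u):u\text{ is an adapted dispatch}\}.$$

*Proof:* See the Appendix. □

### C. The clairvoyant benchmark

Define

$$\mathrm{OPT}(e)=\min\{J(u):u\text{ satisfies (2)}\},\qquad C^{\rm pf}=\mathbb E\,\mathrm{OPT}(e).$$

In the quadratic case these quantities have a direct economic meaning. Add any deterministic linear energy cost to form the social cost $\mathcal C(u)=J(u)+c^{\mathsf T}u$. Let $\bar u$ be the optimal day-ahead schedule for $\mathbb Ee$. Its first-order condition gives, for every dispatch $u$,

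$$\mathbb E\,\mathcal C(u)=\mathcal C(\bar u)+\mathbb EJ(u-\bar u).$$

Hence $C^{\rm rt}$ and $C^{\rm pf}$, computed for $e-\mathbb Ee$, are exactly the amounts by which randomness raises the expected social cost. We call them *balancing costs*.

## III. The Value of Foresight

Put $K_1=2$ and $K_2=4+2\sqrt2$. Let $\nu=1$ if there are no ramping costs, and $\nu=2$ otherwise.

**Theorem 2.** *In the quadratic case,*

$$C^{\rm pf}\le C^{\rm rt}\le K_\nu\,C^{\rm pf}.$$

*Neither $K_1$ nor $K_2$ can be reduced, even for one thermostatic load and one generator on a single bus.*

*Proof:* See the Appendix. □

The upper bound rests on two lemmas. A *restart at $k$* is a linear projection $R_k$ of $\mathbb R^N$ onto the sequences that vanish before period $k$. Write $\mathbb E_k=\mathbb E[\,\cdot\mid\mathcal F_k]$, $\Delta_1=\mathbb E_1$, and $\Delta_k=\mathbb E_k-\mathbb E_{k-1}$ for $k\ge2$. Given restarts $R_1,\dots,R_N$, define

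$$Tv=\sum_{k=1}^NR_k\Delta_kv,\tag{3}$$

acting on each resource separately.

**Lemma 1.** *If $v$ is a dispatch, possibly anticipative, then $Tv$ is an adapted dispatch.*

Lemma 1 needs the same restart for all resources. That restart must therefore work for every type of cost and every time constant at once.

**Lemma 2.** *For $\nu\in\{1,2\}$ and each $k$, there is a restart $R_k$ such that*

$$\|S_\theta R_kv\|_2^2\le K_\nu\|S_\theta v\|_2^2\qquad\text{for all }\theta\in[0,1],\ v\in\mathbb R^N.$$

*For $\nu=2$, the same restart also satisfies $\|DR_kv\|_2^2\le K_2\|Dv\|_2^2$.*

*Proofs:* See the Appendix. □

## IV. Pareto Front of Tradeoffs

Consider the quadratic case on a single bus. Some resources are consumers, with total discomfort $J_c$ and a deterministic total baseline load $\ell$. The others are supply resources, whose cost $J_s(u)+c^{\mathsf T}u$ is borne by the retailer. This covers a wholesale price that rises linearly with the retailer's purchase. The imbalance $e$ is renewable output minus $\ell$.

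The retailer commits to a retail price process $\pi$, common to all consumers, and dispatches the supply resources. Consumers respond optimally, with total demand $d=\ell+\sum_{\text{consumers}}u_j$. Consumer surplus and retail profit are

$$\mathsf{cs}=-\mathbb E[J_c(u)+\pi^{\mathsf T}d],\qquad
\mathsf{rp}=\mathbb E[\pi^{\mathsf T}d-J_s(u)-c^{\mathsf T}u].$$

Following [1], let $W(\eta)=\max(\mathsf{rp}+\eta\,\mathsf{cs})$ for $\eta\in[0,1]$. This value locates the supporting line of slope $-\eta$ to the Pareto front. We compare three versions of it:

- $W^{\rm rt}$, in which prices and actions are adapted;
- $W^{\rm pf}$, in which the whole path $e$ is known a day ahead;
- $W^0$, in which $e$ is replaced by its mean, with optimal price $\pi^0$.

Let $C^{\rm rt}_\eta$ and $C^{\rm pf}_\eta$ be the balancing costs for the imbalance $e-\mathbb Ee$ and the cost function $(2-\eta)J_c+J_s$. Let $\hat\pi$ be the real-time equilibrium price of that problem.

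**Theorem 3.** *For every $\eta\in[0,1]$, we have $W^{\rm rt}=W^0-C_\eta^{\rm rt}$ and $W^{\rm pf}=W^0-C_\eta^{\rm pf}$. Consequently,*

$$W^0-W^{\rm pf}\le W^0-W^{\rm rt}\le K_\nu\,(W^0-W^{\rm pf}).$$

*The real-time retail price $\pi^0+\hat\pi/(2-\eta)$ is optimal.*

*Proof:* See the Appendix. □

Without ramping costs, perfect forecasts thus move each of these supporting lines at most halfway toward its position in a world without randomness.

## V. Effects of Non-Quadratic Costs

Fix $1<p\le q<\infty$ and $\rho\ge1$. Call a cost function $\phi$ *regular* if

$$\lambda^p\phi(x)\le\phi(\lambda x)\le\lambda^q\phi(x),\qquad \phi(-x)\le\rho\,\phi(x)$$

for all $\lambda\ge1$ and all $x$. This class contains asymmetric discomfort functions. It also contains soft limits such as $x^2+(x/M)^{10}$, with $p=2$ and $q=10$ whatever the rating $M$.

**Theorem 4.** *There is a finite $K(p,q)$ such that, if all $f_j,g_j,h_j$ are regular, then*

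$$C^{\rm rt}\le\rho^2K(p,q)\,C^{\rm pf}.$$

*Proof:* See the Appendix. □

The $3n$ cost functions may all differ in shape and scale. The constant is independent of $A$, $n$, $N$, the $\theta_j$ and the probability law.

## VI. Effects of Unknown Statistics

A *causal rule* assigns a dispatch $u(e)$ to every path $e\in\mathbb R^{mN}$, with $u_t$ depending only on $e_1,\dots,e_t$. It is *$K$-competitive* if $J(u(e))\le K\,\mathrm{OPT}(e)$ for all $e$.

One such rule is *rolling dispatch*. In each period it replaces the future imbalances by forecasts, optimizes over the remaining horizon, and executes the current period.

**Theorem 5.**

1. *Under the hypotheses of Theorem 2 or Theorem 4, there is a causal rule that is competitive with the constant of that theorem. The constants $K_1$ and $K_2$ remain best possible.*
2. *In the quadratic case, for each $\varepsilon>0$ there is a covariance matrix $\Sigma$ such that rolling dispatch with the linear least-squares forecasts for $\Sigma$ is $(K_\nu+\varepsilon)$-competitive. The matrix $\Sigma$ is found by concave maximization.*

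*Proof:* See the Appendix. □

Part 1 also applies to smoothed online optimization. Suppose a target $X_t$ is revealed in each period, and choosing $z_t$ costs

$$\|B(z_t-X_t)\|_p^p+\|B'(z_t-z_{t-1})\|_q^q,\qquad p,q\in(1,\infty).$$

Take the entries of $B(Dz-DX)$ as resources with $\theta=1$ and state costs, and the entries of $B'Dz$ as resources with power costs. The optimal competitive ratio is then bounded in terms of $p$ and $q$ alone, for all matrices $B,B'$ in all dimensions.

## VII. Examples

### A. Day-ahead prices have no uniform guarantee

Take one period, a consumer with cost $au^2$ and a generator with cost $bu^2$. Under DAHP the consumer does not react to renewable output, so the balancing cost is $b\operatorname{Var}(e)$. Under real-time pricing it is $\frac{ab}{a+b}\operatorname{Var}(e)$. The ratio $1+b/a$ is unbounded.

### B. Time invariance is needed

Take a generator with cost $u^2$, and a load with $\theta=1$ whose state is penalized only in period $N$, with a weight tending to infinity. Let $e_t=0$ for $t<N$, and let $e_N$ be a fair sign revealed in period $N$. Then $C^{\rm rt}\to1$. A clairvoyant operator spreads generation evenly, so $C^{\rm pf}\to1/N$.

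If instead each quadratic weight varies over time by at most a factor $\Gamma$, comparison with constant weights gives the bound $\Gamma K_\nu$.

## VIII. Conclusion

In closed loop, real-time pricing is within an absolute constant of clairvoyant direct control. For quadratic costs the worst-case factor is exactly $2$, or exactly $4+2\sqrt2$ when ramping is costly. A uniform bound persists for a broad class of convex costs.

The results do not cover hard capacity limits, conversion losses in storage, or consumers with market power. The constant in Theorem 4 has not been optimized. For non-quadratic costs, Theorem 5 establishes that a competitive rule exists but does not give an efficient one.

## Appendix

We use the minimax theorem [18] in the following form. Suppose $F(x,y)$ is continuous, convex in $x$ on a convex set, and affine in $y$ on a compact convex set. Then $\inf_x\max_yF=\max_y\inf_xF$.

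### Proof of Theorem 1

The problem defining $C^{\rm rt}$ is finite-dimensional, with a finite, convex, coercive objective and feasible affine constraints. It therefore has a minimizer and a Lagrange multiplier. The constraints are equalities between adapted processes, so the multiplier can be written as an adapted process $\pi$. The Lagrangian

$$\mathbb E\Big[J(u)+\sum_t\pi_t^{\mathsf T}(Au_t-e_t)\Big]$$

is, up to a constant, the sum of the resources' objectives. The minimizer and multiplier thus form an equilibrium. Conversely, an equilibrium dispatch is feasible and minimizes this Lagrangian, so it is optimal. □

### Proof of Lemma 1

Only terms with $k\le t$ contribute to $(Tv)_t$, and these are $\mathcal F_t$-measurable. Hence $Tv$ is adapted.

The matrix $A$ acts on the resource index, while $T$ acts on time and on the sample point. Hence $ATv=TAv=Te$. Since $e$ is adapted, $\Delta_ke$ vanishes before period $k$ and is fixed by $R_k$. Therefore $Te=\sum_k\Delta_ke=e$. □

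### Proof of Lemma 2

We work first on $\ell^2(\mathbb Z)$, with past $t\le0$ and future $t\ge1$. A *continuation* of $y$ is a sequence $w$ that agrees with $y$ on the past. Put $\kappa^2=K_\nu-1$. We seek a continuation, depending linearly on the past of $y$, such that

$$
\sum_{t\ge1}(D^iw)_t^2\le\kappa^2\sum_{t\le0}(D^iy)_t^2\qquad\text{for } i=0\text{ and }i=\nu.\tag{4}
$$

For $\nu=1$, the reflection $w_t=y_{-t}$, $t\ge1$, satisfies (4). Steps 1 and 2 treat $\nu=2$. For $b>0$, write

$$V_+(w)=\sum_{t\ge1}\big[w_t^2+b(D^\nu w)_t^2\big],\qquad V_-(w)=\sum_{t\le0}\big[w_t^2+b(D^\nu w)_t^2\big].$$

**Step 1: for each $b>0$, every $y$ has a continuation with $V_+\le\kappa^2V_-$.**

Choose $r>1/\sqrt2$ with $b=r^4-r^2/2$. For a sequence $w$, put $\sigma_t=(w_{t-1}+w_t)/2$ and $\delta_t=w_t-w_{t-1}$, and define

$$\Phi^\pm_t=\sqrt2\,r\big[\sigma_t^2+(r^2-\tfrac14)\delta_t^2\big]\pm2r^2\sigma_t\delta_t,$$

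$$G_t^\pm=w_t\pm\tfrac r{\sqrt2}(\delta_{t+1}+\delta_t)+r^2(\delta_{t+1}-\delta_t).$$

Both forms $\Phi^\pm$ are positive definite because $r^2>1/2$. Expanding the squares, with $\sigma_{t+1}=w_t+\delta_{t+1}/2$ and $\sigma_t=w_t-\delta_t/2$, gives

$$
w_t^2+b(D^2w)_{t+1}^2=(G_t^+)^2+\Phi_t^+-\Phi_{t+1}^+=(G_t^-)^2+\Phi_{t+1}^--\Phi_t^-.\tag{5}
$$

Continue $y$ by solving $G_t^+=0$ for $w_{t+1}$, successively for $t=0,1,\dots$. By (5), the partial sums of the cost are at most $\Phi_0^+$, so $w\in\ell^2$. Summing (5) over $t\ge0$ and over $t\le-1$ gives

$$V_+=\Phi_0^+-w_0^2,\qquad V_-\ge\Phi_0^-+w_0^2.\tag{6}$$

Identity (5) also shows that this continuation minimizes $V_+$.

Write $\sigma=\sigma_0$ and $\delta=\delta_0$, so that $w_0=\sigma+\delta/2$. Since $\sqrt2(\kappa^2-1)=\kappa^2+1=K_2$, (6) yields

$$\kappa^2V_--V_+\ge K_2\Big[r(\sigma-r\delta)^2+(\sigma+\delta/2)^2-\frac{r\delta^2}4\Big].$$

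By Cauchy–Schwarz, the first two terms in the bracket sum to at least

$$\frac r{1+r}\Big(r+\frac12\Big)^2\delta^2\ge\frac{r\delta^2}4 .$$

This proves Step 1.

**Step 2: one linear continuation satisfies both inequalities in (4).**

Fix $M$. Consider linear maps $\mathcal E$ that send a past supported on $[-M,0]$ to values $w_1,\dots,w_M$. For $i=0,2$, let $P_i(\mathcal E)$ be the symmetric matrix of the quadratic form

$$y\mapsto\sum_{t=1}^M(D^iw)_t^2-\kappa^2\sum_{t\le0}(D^iy)_t^2 .$$

Let $\Sigma_0,\Sigma_2$ be positive semidefinite with traces summing to one. The function

$$F=\operatorname{tr}\big(\Sigma_0P_0(\mathcal E)\big)+\operatorname{tr}\big(\Sigma_2P_2(\mathcal E)\big)$$

is convex in $\mathcal E$.

Two positive semidefinite matrices can be simultaneously diagonalized by congruence. So there are a basis $(y^l)$ and numbers $a_l,b_l\ge0$ such that

$$\Sigma_0=\sum_la_ly^l(y^l)^{\mathsf T},\qquad\Sigma_2=\sum_lb_ly^l(y^l)^{\mathsf T}.$$

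Define $\mathcal Ey^l$ by Step 1 with $b=(b_l+\varepsilon)/(a_l+\varepsilon)$. Then

$$F\le\varepsilon\kappa^2\sum_l\sum_{t\le0}\big[(y^l_t)^2+(D^2y^l)_t^2\big],$$

and hence $\inf_{\mathcal E}F\le0$.

By the minimax theorem, some $\mathcal E_M$ satisfies $P_0\preceq I/M$ and $P_2\preceq I/M$. The first inequality bounds the entries of $\mathcal E_M$ uniformly in $M$. Take an entrywise limit along a diagonal subsequence. By Fatou's lemma the limit satisfies (4) for finitely supported pasts, and it extends by continuity to $\ell^2$.

**Step 3: interpolation, for $\nu=1,2$.**

Put $Ry=y-w$. This is a projection onto the sequences that vanish on the past. For $i=0,\nu$, (4) and Cauchy–Schwarz give

$$\|D^iRy\|\le\|D^iy\|_{t\ge1}+\kappa\|D^iy\|_{t\le0}\le\sqrt{K_\nu}\,\|D^iy\|.$$

Let $\Lambda=D^*D$. Call a bounded nonnegative Fourier multiplier $H$ *good* if $\langle Ry,HRy\rangle\le K_\nu\langle y,Hy\rangle$ for all $y$. We have shown that $1$ and $\Lambda^\nu$ are good. Positive combinations and integrals of good multipliers are good.

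If $H$ is good and $c>0$, then $H/(c+H)$ is good. Indeed,

$$\Big\langle y,\frac{cH}{c+H}y\Big\rangle=\min_{y'+y''=y}\big[c\|y'\|^2+\langle y'',Hy''\rangle\big],$$

and $R$ can be applied to both parts of the minimizing decomposition.

The integral $\int_0^\infty\Lambda^2/(s^2+\Lambda^2)\,ds$ is a positive multiple of $\Lambda$. Hence $\Lambda$ is good for $\nu=2$ as well. It follows that, for $0\le\theta<1$,

$$(S_\theta D)^*(S_\theta D)=\frac{\Lambda}{(1-\theta)^2+\theta\Lambda}$$

is good. With the convention $S_1D=I$, we obtain

$$\|S_\theta DRy\|^2\le K_\nu\|S_\theta Dy\|^2\qquad(0\le\theta\le1).\tag{7}$$

**Step 4: finite horizon.**

Translate $R$ so that the future begins at $k$. Given $v\in\mathbb R^N$, let $y=D^{-1}v$ for $t\le N$, and extend $y$ beyond $N$ in any square-summable way. Define $R_kv$ as the restriction of $DRy$ to $1,\dots,N$. This does not depend on the extension, and $R_k$ is a restart. By (7),

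$$\|S_\theta R_kv\|^2\le K_\nu\Big[\|S_\theta v\|^2+\sum_{t>N}(S_\theta Dy)_t^2\Big].$$

The last sum can be made arbitrarily small. For $\theta=1$, set $y=0$ after $N$. For $\theta<1$, choose $y_{N+1}$ so that $(S_\theta Dy)_{N+1}=0$, and then bring $y$ to zero in $M$ equal steps. The sum is then $O(1/M)$.

For the ramping bound, use $\|D^2Ry\|^2\le K_2\|D^2y\|^2$ with the extension

$$y_{N+s}=(y_N+sv_N)\,\chi(s/M),$$

where $\chi$ is smooth, compactly supported and equal to one near zero. Then $\sum_{t>N}(D^2y)_t^2=O(1/M)$. Letting $M\to\infty$ completes the proof. □

### Proof of Theorem 2

**Upper bound.** Clearly $C^{\rm pf}\le C^{\rm rt}$. Let $v$ be the clairvoyant optimum, which is a function of $e$. Build $T$ from the restarts of Lemma 2. Both $(\Delta_kv)_k$ and $(R_k\Delta_kv)_k$ are martingale difference sequences, and $J$ is a deterministic quadratic form. Cross terms therefore have mean zero. By Lemmas 1 and 2,

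$$C^{\rm rt}\le\mathbb EJ(Tv)=\sum_k\mathbb EJ(R_k\Delta_kv)\le K_\nu\sum_k\mathbb EJ(\Delta_kv)=K_\nu C^{\rm pf}.$$

**Sharpness.** Take $u_1+u_2=e$. Resource 1 has $\theta=1$ and state cost $x^2$. Resource 2 has only a power cost (if $\nu=1$) or only a ramping cost (if $\nu=2$), with weight $b$. Label the periods $-M<t\le M$. If $X$ and $z$ are the running sums of $e$ and $u_2$, the total cost is

$$\sum_t\big[(X_t-z_t)^2+b(D^\nu z)_t^2\big].$$

Let $w\in\ell^2(\mathbb Z)$ minimize $V_+$ among the continuations of its own past. Suppose $V_\pm=V_\pm(w)>0$, and put $\lambda=V_-/V_+$. Define $z^*$ and $X$ by

$$z^*=w,\quad X=0\quad(t\le0),\qquad D^\nu z^*=-\lambda D^\nu w,\quad X=z^*+\lambda w\quad(t\ge1).$$

Let $e=\pm DX$, with a fair sign revealed at $t=1$. A clairvoyant operator can use $\pm z^*$, set to zero for $t\le-M$. Hence, as $M\to\infty$,

$$C^{\rm pf}\le V_-+\lambda^2V_++o(1).$$

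An adapted dispatch consists of two paths $z^+,z^-$ that agree for $t\le0$. The path $z=(z^+-z^-)/2$ vanishes there. By convexity and symmetry, its cost against $X$ is at most the expected cost of the dispatch. The sequence

$$w'=w-\frac{z-z^*+w}{1+\lambda}$$

is a continuation of $w$. For $1\le t\le M$ it satisfies

$$X-z=(1+\lambda)w',\qquad D^\nu z=-(1+\lambda)D^\nu w'.$$

The minimal cost of a continuation over $1,\dots,M$ increases to $V_+$, as one sees by taking a pointwise limit of minimizers. Thus $C^{\rm rt}\ge(1+\lambda)^2V_+-o(1)$, and

$$\liminf_{M\to\infty}\frac{C^{\rm rt}}{C^{\rm pf}}\ge\frac{(1+\lambda)^2V_+}{V_-+\lambda^2V_+}=1+\frac{V_+}{V_-}.$$

For $\nu=1$, take $w_t=s^{|t|}$ with $0<s<1$ and $b=s/(1-s)^2$. This sequence satisfies the first-order conditions for minimizing $V_+$. We have $V_+=s/(1-s)$ and $V_-=1/(1-s)$. The lower bound is $1+s$, which tends to $2$ as $s\to1$.

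For $\nu=2$, take $\sigma_0=r$ and $\delta_0=1$. Solve $G_t^+=0$ forward for $t\ge0$ and $G_t^-=0$ backward for $t\le-1$. By (5), $w\in\ell^2$ and equality holds in (6). Therefore

$$V_\pm=(2\sqrt2\pm2)r^3+O(r^2),$$

and the lower bound tends to $4+2\sqrt2$ as $r\to\infty$.

For a fixed horizon, both costs are continuous in $\theta$. The same constants are therefore approached with $\theta=1-\alpha<1$. □

### Proof of Theorem 3

Perfect foresight is the special case $\mathcal F_1=\mathcal F_N$, so one argument covers both regimes.

Split prices and actions into means and fluctuations, $\pi=\bar\pi+\tilde\pi$ and $u=\bar u+\tilde u$. The balance constraint and each consumer's quadratic problem separate in the same way. The first-order condition of consumer $j$ in the direction $\tilde u_j$ gives

$$\mathbb E\,\tilde\pi^{\mathsf T}\tilde u_j=-2\,\mathbb EJ_j(\tilde u_j).$$

Fluctuations thus add $\mathbb EJ_c(\tilde u)$ to $\mathsf{cs}$ and subtract $\mathbb E[2J_c(\tilde u)+J_s(\tilde u)]$ from $\mathsf{rp}$. The retailer's objective equals the deterministic objective at $(\bar\pi,\bar u)$ minus

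$$\mathbb E\big[(2-\eta)J_c(\tilde u)+J_s(\tilde u)\big].$$

It is therefore at most $W^0-C_\eta$.

The dispatch attaining $C_\eta$ has mean zero, since subtracting a nonzero mean would preserve feasibility and lower the cost. Taking expectations in the first-order conditions shows that its equilibrium price $\hat\pi$ also has mean zero. In that dispatch, consumer $j$ minimizes $\mathbb E[(2-\eta)J_j+\hat\pi^{\mathsf T}u_j]$, so it responds optimally to $\hat\pi/(2-\eta)$. The price $\pi^0+\hat\pi/(2-\eta)$ therefore attains the bound.

The stated inequalities now follow from Theorem 2. □

### Proof of Theorem 4

We use two published results, each valid for $1<s<\infty$ with constants depending only on $s$.

- **Burkholder [16].** For a martingale with increments $d_k$, the first being its initial value, $\|\sum_kd_k\|_s$ and $\|(\sum_kd_k^2)^{1/2}\|_s$ are comparable.
- **Fefferman–Stein [17].** Let $(\mathcal M\xi)_t$ be the supremum of the averages of $|\xi|$ over integer intervals containing $t$. Then $\|(\sum_k(\mathcal M\xi_k)^2)^{1/2}\|_{\ell^s}\le c_s\|(\sum_k\xi_k^2)^{1/2}\|_{\ell^s}$. This is their inequality on the real line, applied to step functions.

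**Step 1: a smoothed reflection.**

Place the cut between $0$ and $1$. Put $\hat y_l=y_{-l}$ for $l\ge0$, and let $\nabla$ be the forward difference. Continue $y$ by

$$w_t=\int_0^1(10-18\lambda)\,B_t^\lambda(\hat y)\,d\lambda,\qquad B_t^\lambda(a)=\sum_{l=0}^t\binom tl\lambda^l(1-\lambda)^{t-l}a_l .$$

We have $B^\lambda_{t+1}(a)-B^\lambda_t(a)=\lambda B^\lambda_t(\nabla a)$. The weight $10-18\lambda$ has integral $1$ and first moment $-1$. Hence $w_0=y_0$ and $w_1-w_0=y_0-y_{-1}$, so $(D^2w)_1=0$.

Each binomial weight in $B_t^\lambda$ integrates to $1/(t+1)$, and $|10-18\lambda|\le10$. For $i=0,1,2$ and $t\ge\max(i,1)$, it follows that

$$|(D^iw)_t|\le\frac{10}{t-i+1}\sum_{l=0}^{t-i}|(D^iy)_{-l}|\le30\,(\mathcal MD^iy)_t .$$

The last step uses the interval $[-(t-i),t]$, which has at most $3(t-i+1)$ points.

As before, translate the cut, take $y=D^{-1}v$ and set $R_kv=D(y-w)$. These maps are restarts. For $\xi\in\mathbb R^N$, extended by zero, we have shown that

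$$\big|(D^{i-1}R_kD^{1-i}\xi)_t\big|\le31\,(\mathcal M\xi)_t,\qquad i=0,1,2.\tag{8}$$

**Step 2: $L^s$ bounds.**

Put $T_i=D^{i-1}TD^{1-i}$, and let $\xi$ be an $\mathcal F_N$-measurable sequence. For fixed $t$, $(T_i\xi)_t$ is a sum over $k$ of martingale increments. Apply in turn Burkholder's inequality together with (8), the Fefferman–Stein inequality, and Burkholder's inequality again:

$$
\mathbb E\sum_t|(T_i\xi)_t|^s
\lesssim\mathbb E\sum_t\Big(\sum_k(\mathcal M\Delta_k\xi)_t^2\Big)^{s/2}
\lesssim\mathbb E\sum_t\Big(\sum_k(\Delta_k\xi)_t^2\Big)^{s/2}
\lesssim\mathbb E\sum_t|\xi_t|^s .
$$

The implied constants depend only on $s$.

Since $S_\theta^{-1}=\theta D+(1-\theta)I$,

$$S_\theta TS_\theta^{-1}=\theta(S_\theta D)T_0+(1-\theta)S_\theta T_1 .$$

On $\ell^s$, the operator $(1-\theta)S_\theta$ has norm at most $1$. Hence $S_\theta D=I-(1-\theta)LS_\theta$ has norm at most $2$. Each of the operators

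$$Z\in\{S_\theta TS_\theta^{-1},\ T,\ DTD^{-1}\}$$

is therefore bounded on $L^s$ by a constant depending only on $s$.

**Step 3: regular costs.**

Put $a=(1+p)/2$, $c=q+1$ and $\psi(x)=\min(|x|^a,|x|^c)$. Then

$$\psi(x+x')\le2^c(|x|^a+|x'|^c).$$

Split $\xi$ according to whether $|\xi_t|>1$. Apply Step 2 with $s=a$ to the large part and with $s=c$ to the small part. This gives

$$\mathbb E\sum_t\psi((Z\xi)_t)\le K'(p,q)\,\mathbb E\sum_t\psi(\xi_t).\tag{9}$$

For regular $\phi$, substitute $\lambda=|x|\lambda'$ in the integral below and split it at $\lambda'=1$. The growth conditions give

$$\frac{\phi(|x|)}{c-p}\le\int_0^\infty\phi(\lambda)\,\psi(x/\lambda)\frac{d\lambda}\lambda\le\Big(\frac1{p-a}+\frac1{c-q}\Big)\phi(|x|).$$

Apply (9) to $\xi/\lambda$ and integrate against $\phi(\lambda)\,d\lambda/\lambda$. Since $\phi(x)$ and $\phi(|x|)$ differ by at most a factor $\rho$,

$$\mathbb E\sum_t\phi((Z\xi)_t)\le\rho^2K(p,q)\,\mathbb E\sum_t\phi(\xi_t).$$

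Let $v$ be a clairvoyant optimum, chosen as a function of $e$. Apply this inequality to $\xi=S_{\theta_j}v_j$, $v_j$ and $Dv_j$, with $\phi=f_j$, $g_j$ and $h_j$ and the three corresponding choices of $Z$. Summing gives $\mathbb EJ(Tv)\le\rho^2K(p,q)\,C^{\rm pf}$. Lemma 1 completes the proof. □

### Proof of Theorem 5

**Part 1.** Let $K$ be the relevant constant and let $\mathcal S$ be a finite set of paths. The causal rules on $\mathcal S$ form an affine space. By coercivity and the minimax theorem,

$$\min_u\max_{e\in\mathcal S}\big[J(u(e))-K\,\mathrm{OPT}(e)\big]=\max_{\text{laws on }\mathcal S}\big[C^{\rm rt}-KC^{\rm pf}\big]\le0.$$

Here the filtration is the one generated by $e$. Laws with smaller support cause no difficulty, because (2) can be solved period by period, so a causal rule on a subset extends to $\mathcal S$.

For each $e\in\mathbb R^{mN}$, the set of dispatches with cost at most $K\,\mathrm{OPT}(e)$ is nonempty and compact. In the product of these sets, causality is a family of closed conditions, each involving two paths. Every finite subfamily can be satisfied, by the preceding paragraph. Tychonoff's theorem gives a rule that satisfies them all.

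A $K$-competitive rule implies $C^{\rm rt}\le KC^{\rm pf}$ for every law. Sharpness thus follows from Theorem 2.

**Part 2.** Write $J(u)=u^{\mathsf T}Qu$ and $\mathrm{OPT}(e)=e^{\mathsf T}He$, where $Q,H\succ0$. For $\Sigma\succ0$, rolling dispatch with linear least-squares forecasts is a linear causal rule $U_\Sigma$ that depends smoothly on $\Sigma$.

Let $e$ be the lower Cholesky factor of $\Sigma$ applied to a vector of independent fair signs. For this law, the linear forecasts are the conditional expectations. For quadratic costs, linear constraints and additive exogenous disturbances, replacing the future by its conditional mean gives the optimal adapted decision (certainty equivalence [19]). Hence, by Theorem 2,

$$V(\Sigma):=\operatorname{tr}(U_\Sigma^{\mathsf T}QU_\Sigma\Sigma)=\min_U\operatorname{tr}(U^{\mathsf T}QU\Sigma)=C^{\rm rt}\le K_\nu\operatorname{tr}(H\Sigma),$$

where the minimum is over linear causal rules. In particular, $V$ is concave and differentiable, with gradient $U_\Sigma^{\mathsf T}QU_\Sigma$.

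Put $\varepsilon'=\varepsilon/(mN)$, and maximize $V(\Sigma)+\varepsilon'\log\det\Sigma$ subject to $\operatorname{tr}(H\Sigma)=1$. The feasible set is bounded, and the objective tends to $-\infty$ as $\Sigma$ becomes singular. The maximum is therefore attained at some $\Sigma\succ0$, where

$$U_\Sigma^{\mathsf T}QU_\Sigma+\varepsilon'\Sigma^{-1}=\gamma H$$

for a multiplier $\gamma$. Multiplying by $\Sigma$ and taking traces gives $\gamma=V(\Sigma)+\varepsilon\le K_\nu+\varepsilon$. Thus

$$U_\Sigma^{\mathsf T}QU_\Sigma\preceq(K_\nu+\varepsilon)H,$$

which is the claimed bound on every path. □
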